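\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\drop}{\operatorname{drop}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}

\begin{document}

\title{Pinned distance sets and the large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

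\begin{abstract}
Gan, Liu and Wu found a condition on the Hausdorff and packing dimensions of a compact planar set under which one of its pinned distance sets has positive length. Their theorem contains the $5/4$ theorem of Guth, Iosevich, Ou and Wang. We give a short, self-contained proof, valid in a slightly larger range. Each step of ball inflation becomes an application of the large sieve inequality. The proof needs no restriction or decoupling estimate, no radial projection theorem, and no decomposition into uniform measures.
\end{abstract}

\maketitle

\section{Introduction}

The distance set of $E\subset\R^2$ pinned at a point $y$ is
\[ \Delta_y(E):=\{|x-y|:x\in E\}. \]
We write $\dimH$ and $\dimP$ for Hausdorff and packing dimension. This paper gives a short proof of the following theorem.

\begin{theorem}[Gan, Liu and Wu \cite{GLW}]\label{thmGLW}
Suppose that $E\subset\R^2$ is compact, and that $\al=\dimH E>1$ and $\beta=\dimP E$ satisfy
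\begin{equation}\label{cond1}
\al>\frac32-\frac1{2\beta},
\end{equation}
\begin{equation}\label{cond2}
P(\al,\beta):=\al^3-(2\beta-1)\al^2-2\al+(3\beta-1)<0.
\end{equation}
Then $|\Delta_y(E)|>0$ for some $y\in E$.
\end{theorem}

The argument gives a little more. For $1<\al\le\beta\le2$ put
\[
D(\al,\beta):=\max\Big\{\frac{\beta-\al}{2\beta-1},\ \frac{(2-\al)(\beta-\al)}{2(2\beta-\al-1)}\Big\}.
\]

\begin{theorem}\label{thmmain}
Suppose that $E\subset\R^2$ is compact, $\al=\dimH E>1$ and $\beta=\dimP E$. If $D(\al,\beta)<\al-1$, then $|\Delta_y(E)|>0$ for some $y\in E$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmGLW} from Theorem \ref{thmmain}]
Condition \eqref{cond1} is equivalent to $\frac{\beta-\al}{2\beta-1}<\al-1$. Since $P(\al,\beta)=\beta-\al-(\al^2-1)(2\beta-\al-1)$, condition \eqref{cond2} is equivalent to
\[ \frac{\beta-\al}{(\al+1)(2\beta-\al-1)}<\al-1. \]
As $\frac{2-\al}2\le\frac1{\al+1}$ for $\al\ge1$, the two conditions give $D(\al,\beta)<\al-1$.
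\end{proof}

\begin{corollary}[\cite{GIOW}, \cite{Liu26}]
If $E\subset\R^2$ is compact, and either $\dimH E>\frac54$ or $\dimH E=\dimP E>1$, then $|\Delta_y(E)|>0$ for some $y\in E$.
\end{corollary}

\begin{proof}
We always have $D(\al,\beta)\le\frac{2-\al}3$, and $D(\al,\al)=0$.
\end{proof}

\begin{remark}
For $\beta\ge\frac32$ the first entry in $D$ is the larger one, so \eqref{cond1} alone suffices. For example, $(\al,\beta)=(1.17,1.5)$ is covered by Theorem \ref{thmmain} but violates \eqref{cond2}. When $\beta=2$ the threshold is still $\frac54$.
\end{remark}

\subsection{Historical results}
Falconer \cite{Fal} showed that a compact planar set of dimension greater than $\frac32$ determines a set of distances of positive length, and Wolff \cite{Wolff} lowered this to $\frac43$. Liu \cite{Liu19} obtained the pinned form of Wolff's result from an $L^2$ identity. Guth, Iosevich, Ou and Wang \cite{GIOW} reached $\frac54$. They split a measure into a bad part, estimated in $L^1$ by Orponen's radial projection theorem \cite{Orp}, and a good part, estimated in $L^2$ by refined decoupling. Liu \cite{Liu26} made this splitting at many scales and treated the case $\dimH E=\dimP E$. Gan, Liu and Wu \cite{GLW} combined his method with a new weighted $L^2$ restriction estimate. Theirs is the only earlier proof of Theorem \ref{thmGLW} that we know.

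OpenAI \cite{OAI} has recently released a proof of Falconer's conjecture for the unpinned distance set; see \cite{ILLLR} and \cite{BIY} for other accounts. There both endpoints of a distance vary, and we know of no way to deduce Theorem \ref{thmGLW} from that work.

Our proof owes its plan to \cite{GIOW,Liu26,GLW}: remove the directions of heavy tubes, then inflate balls along admissible intervals of scales. The stopping rule and the choice of minimizers in Lemma \ref{lemchain} are those of \cite[Section 4]{GLW}. Measuring a partition by its total drop, and merging its intervals, are ideas of Keleti and Shmerkin \cite{KS}. The pairing of squares with arcs of complementary size, with a separated expansion of the kernel on each pair, comes from the butterfly algorithm of numerical analysis \cite{CDY,Ying}. Lemma \ref{lemsieve} is the large sieve, with Gallagher's proof \cite{Gal}. Our treatment of the bad part uses Kaufman's $L^2$ bound for orthogonal projections \cite{Kau} and, like \cite{Orp}, their Sobolev regularity. Stationary phase and $L^1$ summation of Littlewood--Paley pieces are used in a similar way in \cite{ILLLR,BIY}. What we believe to be new is listed in Section \ref{secoverview}.

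\subsection{Structure of the paper}
Section \ref{secoverview} outlines the argument. Section \ref{secbranch} attaches a branching function to almost every pin, and Section \ref{secchain} selects scales for it. Section \ref{secreduce} reduces Theorem \ref{thmmain} to Proposition \ref{propmain}. The bad and good parts are estimated in Sections \ref{secbad} and \ref{secgood}, and Section \ref{secend} adds up the estimates.

We quote only textbook facts: Frostman's lemma, the description of packing dimension by box dimension, the Fourier formula for energy \cite[Chapters 5, 8, 12]{Mat}, and stationary phase in one variable \cite[Theorem 7.7.5]{Hor}. Each is stated where it is used.

\subsection{Notation}
Let $\cD_n$ be the set of half-open dyadic squares of side $2^{-n}$ in $[0,1)^2$, and $\cI_n$ the set of half-open dyadic intervals of length $2^{-n}$ in $[0,1)$. The square of $\cD_n$ containing $y$ is $Q_n(y)$. It lies in the open disc $B_n(y):=B(y,2^{1-n})$. We put $e_\theta=(\cos\theta,\sin\theta)$, $e_\theta^\perp=(-\sin\theta,\cos\theta)$ and $\wh\mu(\xi)=\int e^{-ix\cdot\xi}d\mu(x)$. Throughout, $N\ge2$ is an integer and $R=2^N$. Constants in $\lesssim$ and $O(\cdot)$ may depend on the fixed measures, exponents and cutoff functions, and on nothing else. The meaning of ``large $N$'' may also depend on the pin $y$.

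\section{Outline of the proof}\label{secoverview}

Take Frostman measures $\mu,\nu$ on separated parts of $E$. Pins $y$ are drawn from $\nu$. At frequencies about $R$, the distribution of $|x-y|$ under $\mu$ is an integral of plane waves over directions $\theta$. For each $y$ we discard a set of directions of length at most $N^{-A}$, where $A$ is a constant. For the other directions we need an $L^2(\nu)$ bound for the extension operator of the circle. The energy of $\mu$ allows this bound to lose any power of $R$ below $\al-1$, and we show that it loses about $R^{D(\al,\beta)}$. Four points make the proof short.

\begin{enumerate}
\item \emph{Ball inflation is the large sieve.} Pair squares of side $2^{-n}$ with arcs of length $2^{n-N}$. When $n$ decreases to $m$, the square grows by the factor $K=2^{n-m}$ and the arc splits into $K$ arcs. If $N-m\le2(N-n)$, the $K$ resulting waves form a trigonometric polynomial in one variable, up to a bounded phase. Expanding that phase in a power series only multiplies the input by bounded functions of $\theta$. So the induction has no error terms.
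\item \emph{The same step serves at all scales.} At the finest scales \cite{GLW} uses a weighted estimate, proved by a broad--narrow argument and bilinear restriction. Continuing the inflation there costs at most the downward variation of the branching function, and this is already enough.
\item \emph{Each pin chooses its own scales.} It needs only $O(\log N)$ of them, so there are only $N^{O(\log N)}=R^{o(1)}$ possible choices, and we sum over all of them. This replaces the uniformization of $\nu$ and the hierarchy of small parameters.
\item \emph{The bad part is elementary.} The set of heavy directions at a pin is short by Chebyshev's inequality. Every short set of directions contributes little in $L^1$, by one integration by parts and Plancherel's theorem.
\end{enumerate}

\section{Branching functions}\label{secbranch}

Fix $1<\al\le\beta\le2$. Let $\nu$ be a probability measure with compact support in $[0,1)^2$ such that
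\begin{gather}
\nu(B(x,r))\lesssim r^\al\qquad(x\in\R^2,\ r>0),\label{frost}\\
\#\{Q\in\cD_n:\nu(Q)>0\}\lesssim2^{\beta n}\qquad(n\ge0).\label{box}
\end{gather}

\begin{definition}
A \emph{branching function} is a $1$-Lipschitz map $f:\{0,\dots,N\}\to\R$ with $(\al-1)n\le f(n)\le(\beta-1)n$ for all $n$.
\end{definition}

Up to scaling, this is the branching function of \cite{GLW} minus the line of slope one.

\begin{lemma}\label{lembranch}
For $\nu$-almost every $y$ and all large $N$ there is a branching function $f$ such that
\begin{equation}\label{profile}
N^{-9}2^{-f(n)}\le2^n\nu(Q_n(y))\le2^n\nu(B_n(y))\le N^{9}2^{-f(n)}\qquad(0\le n\le N).
\end{equation}
\end{lemma}

\begin{proof}
For $0\le m\le n\le N$ consider the inequalities
\begin{equation}\label{typical}
\nu(Q_n(y))\ge N^{-4}2^{-\beta n},\qquad \nu(Q_n(y))\ge N^{-4}4^{m-n}\nu(B_m(y)).
\end{equation}
By \eqref{box}, the first fails on a set of measure $O(N^{-4})$. The points of a square $Q\in\cD_m$ at which the second fails lie in at most $4^{n-m}$ squares of $\cD_n$, each of mass at most $N^{-4}4^{m-n}\nu(5Q)$. Hence the second also fails on a set of measure $O(N^{-4})$. There are $O(N^2)$ pairs $(m,n)$. By the Borel--Cantelli lemma, for almost every $y$ and all large $N$, \eqref{typical} holds for all of them.

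Put $F(n)=-\log_2\big(2^n\nu(B_n(y))\big)$. By \eqref{frost}, \eqref{typical} and the nesting of the discs,
\begin{gather*}
(\al-1)n-O(1)\le F(n)\le(\beta-1)n+4\log_2N,\\
|F(n)-F(m)|\le|n-m|+4\log_2N.
\end{gather*}
The function $F_1(n)=\min_{0\le m\le N}(F(m)+|n-m|)$ is $1$-Lipschitz and lies between $F-4\log_2N$ and $F$. Therefore
\[ f(n)=\min\big\{(\beta-1)n,\ \max\{(\al-1)n,F_1(n)\}\big\} \]
is a branching function, and $|f-F|\le5\log_2N$ for large $N$. This and the second inequality in \eqref{typical}, with $m=n$, give \eqref{profile}.
\end{proof}

\section{A lemma on Lipschitz functions}\label{secchain}

\begin{definition}
An interval of integers $[m,n]$ with $0\le m<n<N$ is \emph{admissible} if $N-m\le2(N-n)$. A \emph{chain} is a sequence $0=n_0<\dots<n_k=N-1$ in which every $[n_{j-1},n_j]$ is admissible. The \emph{drop} of $f$ on $[m,n]$ is
\[ \drop_f[m,n]:=f(m)-\min_{[m,n]}f. \]
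\end{definition}

\begin{lemma}\label{lemchain}
For every branching function $f$ there is a chain with $k\le2\log_2N+1$ and
\[ \sum_{j=1}^k\drop_f[n_{j-1},n_j]\le D(\al,\beta)N+O(1). \]
\end{lemma}

\begin{proof}
Write $a=\al-1$ and $b=\beta-1$, so that
\[ D(\al,\beta)=\max\Big\{\frac{b-a}{1+2b},\ \frac{(1-a)(b-a)}{2(2b-a)}\Big\}. \]
Let $q\le N-1$ be the largest integer such that $f(n)\ge b(2n-N)$ for all $0\le n\le q$.

Suppose $0<n\le q$, and put $n'=\max\{0,2n-N\}<n$. Then $f(n')\le bn'\le f(n)$. So if $m$ minimizes $f$ on $[n',n-1]$, the interval $[m,n]$ is admissible and has drop zero. Repeating this from $n=q$ downwards, we join $0$ to $q$ at no cost. We complete the chain by unit steps from $q$ to $N-1$, which are admissible. Let $\Lambda$ be the total drop.

If $q=N-1$, then $\Lambda=0$. Otherwise put $p=N-q$. The maximality of $q$ gives
\begin{equation}\label{stop}
a(N-p)\le f(q)\le f(q+1)+1\le b(N-2p)+3.
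\end{equation}
The drop on $[n,n+1]$ is at most $1$, and is also at most $\frac12(1+f(n)-f(n+1))$. Summing over $q\le n<N$, we get $\Lambda\le p$ and
\[ 2\Lambda\le p+f(q)-f(N)\le(b-a)N+3+(1-2b)p. \]
If $b\ge\frac12$, we use $p\ge\Lambda$ and obtain $(1+2b)\Lambda\le(b-a)N+3$. If $b<\frac12$, we use $(2b-a)p\le(b-a)N+3$, which follows from \eqref{stop}, and obtain
\[ 2\Lambda\le\frac{1-a}{2b-a}\big((b-a)N+3\big). \]
In both cases $\Lambda\le D(\al,\beta)N+O(1)$.

It remains to shorten the chain. For $l<m<n$ we have $\drop_f[l,n]\le\drop_f[l,m]+\drop_f[m,n]$. So we may delete $n_j$ whenever $[n_{j-1},n_{j+1}]$ is admissible. When no deletion is possible, $N-n_{j-1}>2(N-n_{j+1})$ for $0<j<k$, and hence $2^{\lfloor k/2\rfloor}\le N$.
\end{proof}

\section{Reduction to one frequency band}\label{secreduce}

\begin{proposition}\label{propmain}
Let $1<\al\le\beta\le2$ satisfy $D(\al,\beta)<\al-1$, and let $\nu$ be as in Section \ref{secbranch}. Let $\mu$ be a compactly supported probability measure that also satisfies \eqref{frost}. Suppose that
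\begin{equation}\label{position}
\supp\mu-\supp\nu\subset\{re_\theta:\tfrac12\le r\le2,\ \tfrac13\le\theta\le\tfrac23\}.
\end{equation}
Then $|\Delta_y(\supp\mu)|>0$ for $\nu$-almost every $y$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmmain} from Proposition \ref{propmain}]
Decrease $\al$ slightly and, if $\beta<2$, increase $\beta$ slightly. By continuity we keep $D(\al,\beta)<\al-1$. Since now $\al<\dimH E$, Frostman's lemma gives a probability measure on $E$ satisfying \eqref{frost}. Its support contains two distinct points. After a similarity, they are $y_0=(\frac12,\frac12)$ and $x_0=y_0+e_{1/2}$. Let $\mu$ and $\nu$ be the normalized restrictions to the discs of radius $\frac1{100}$ about $x_0$ and $y_0$. Then \eqref{position} holds.

If $\beta=2$, then \eqref{box} is trivial. Otherwise $\dimP E<\beta$, so $E$ is a countable union of compact sets of upper box dimension less than $\beta$. One of them has positive $\nu$-measure. Restricting $\nu$ to it and normalizing gives \eqref{box}.
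\end{proof}

From now on we work under the hypotheses of Proposition \ref{propmain}. Write $D=D(\al,\beta)$, fix $s$ with $1+D<s<\al$, and put
\[ \e=\frac{s-1-D}2,\qquad A=3+\frac6{s-1}. \]
By \eqref{frost}, the energy $\iint|x-x'|^{-s}d\mu(x)d\mu(x')=c_s\int|\wh\mu(\xi)|^2|\xi|^{s-2}d\xi$ is finite, and so is that of $\nu$. In polar coordinates,
\begin{equation}\label{energy}
\int_0^{2\pi}\!\!\int_0^\infty\big(|\wh\mu(\lambda e_\theta)|^2+|\wh\nu(\lambda e_\theta)|^2\big)(1+\lambda)^{s-1}\,d\lambda\,d\theta\lesssim1.
\end{equation}

For $y\in\supp\nu$, let $\rho_y$ be the image of $|x-y|^{-1/2}d\mu(x)$ under $x\mapsto|x-y|$. It is a nonzero measure on $\Delta_y(\supp\mu)\subset[\frac12,2]$, and we will show that it is absolutely continuous.

Fix a real $\psi\in C_c^\infty((\frac12,2))$ with $\sum_{j\in\mathbb Z}\psi(2^{-j}\lambda)=1$ for $\lambda>0$, and let $P_N$ be the Fourier multiplier with symbol $\psi(|\lambda|/R)$. Fix $\chi\in C_c^\infty((0,1))$ equal to $1$ on $[\frac14,\frac34]$. For a Borel set $\Theta\subset[0,1)$ define
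\begin{gather*}
\cE_\lambda h(y):=\int_0^1e^{i\lambda y\cdot e_\theta}h(\theta)\,d\theta,\qquad h_\lambda(\theta):=\chi(\theta)\wh\mu(\lambda e_\theta),\\
u^y_{N,\Theta}(t):=\int_0^\infty e^{i\lambda t}\psi(\lambda/R)\lambda^{1/2}\,\cE_\lambda(1_\Theta h_\lambda)(y)\,d\lambda.
\end{gather*}

\begin{lemma}\label{lemsplit}
For every $y\in\supp\nu$ and every Borel set $\Theta\subset[0,1)$,
\[ \|P_N\rho_y\|_{L^1(0,3)}\lesssim\|u^y_{N,\Theta}\|_{L^1(\R)}+\|u^y_{N,[0,1)\setminus\Theta}\|_{L^2(\R)}+R^{-1/2}. \]
\end{lemma}

\begin{proof}
Let $z=x-y$ with $x\in\supp\mu$. By \eqref{position}, the function $\theta\mapsto z\cdot e_\theta$ has exactly one critical point in $[0,1]$. It is a nondegenerate maximum, and $\chi=1$ near it. Stationary phase gives, uniformly in $z$ and $\lambda\ge1$,
\[ \int\chi(\theta)e^{-i\lambda z\cdot e_\theta}d\theta=c\,(\lambda|z|)^{-1/2}e^{-i\lambda|z|}+O(\lambda^{-3/2}),\qquad c=\sqrt{2\pi}\,e^{i\pi/4}. \]
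Integrating in $x$, we get $\lambda^{1/2}\cE_\lambda h_\lambda(y)=c\,\wh{\rho_y}(\lambda)+O(\lambda^{-1})$. Since $\rho_y$ is real,
\[ P_N\rho_y(t)=\frac1\pi\operatorname{Re}\int_0^\infty e^{i\lambda t}\psi(\lambda/R)\wh{\rho_y}(\lambda)\,d\lambda. \]
By Plancherel's theorem, this differs from $\frac1\pi\operatorname{Re}(c^{-1}u^y_{N,[0,1)})$ by $O(R^{-1/2})$ in $L^2(\R)$. Now split $[0,1)$ into $\Theta$ and its complement, and use Cauchy--Schwarz on $(0,3)$.
\end{proof}

\section{Good and bad directions}\label{secbad}

For $y\in[0,1)^2$ and an admissible interval $[m,n]$, consider the tubes
\[ T_{m,n}(y,\theta):=\{z\in Q_m(y):|(z-y)\cdot e_\theta^\perp|\le2^{-n}\}. \]

\begin{definition}[Bad directions]
For an integer $\ell\ge0$, let $\Bad_{m,n,\ell}(y)$ be the union of the intervals $I\in\cI_{n-m}$ such that
\[ \nu(T_{m,n}(y',\theta'))>2^{\ell+m-n}\nu(Q_m(y))\quad\text{for some }y'\in Q_n(y),\ \theta'\in I. \]
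\end{definition}

This set depends on $y$ only through $Q_n(y)$. Admissibility gives $n-m\le N-n$ and $n-m\le N/2$. So the set is a union of intervals of $\cI_{N-n}$, and also a union of intervals of $\cI_{\lfloor N/2\rfloor}$.

\begin{definition}[Good directions]
Let $\cC_N$ be the set of all $\Gamma=(n_0,\dots,n_k;\ell_1,\dots,\ell_k)$, where $(n_j)$ is a chain with $k\le2\log_2N+1$ and the $\ell_j$ are nonnegative integers with $\sum_j\ell_j\le(D+\e)N$. For $\Gamma\in\cC_N$ and $0\le j\le k$ put
\[ G_j(y):=[0,1)\setminus\bigcup_{1\le i\le j}\Bad_{n_{i-1},n_i,\ell_i}(y),\qquad G_\Gamma(y):=G_k(y). \]
\end{definition}

Note that $\#\cC_N\le N^{O(\log N)}$. Call $\Theta\subset[0,1)$ \emph{small} if it is a union of intervals of $\cI_{\lfloor N/2\rfloor}$ and $|\Theta|\le N^{-A}$.

\begin{lemma}\label{lemsmall}
For $\nu$-almost every $y$ and all large $N$ there is $\Gamma\in\cC_N$ such that $[0,1)\setminus G_\Gamma(y)$ is small.
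\end{lemma}

\begin{proof}
Take $f$ from Lemma \ref{lembranch}. If $\theta\in\Bad_{m,n,\ell}(y)$, the heavy tube $T_{m,n}(y',\theta')$ in the definition lies in
\[ T^*(\theta)=\{z\in Q_m(y):|(z-y)\cdot e_\theta^\perp|\le4\cdot2^{-n}\}, \]
because $|y-y'|$ and $|z-y'||\theta-\theta'|$ are at most $\sqrt2\cdot2^{-n}$. For a given $z\in Q_m(y)$, the set of $\theta\in[0,1)$ with $z\in T^*(\theta)$ has length
\[ \lesssim\min\Big\{1,\frac{2^{-n}}{|z-y|}\Big\}\le\sum_{l=m}^n2^{l-n}1_{B_l(y)}(z). \]
Hence $\int_0^1\nu(T^*(\theta))\,d\theta\lesssim\sum_{l=m}^n2^{l-n}\nu(B_l(y))$. By Chebyshev's inequality and \eqref{profile},
\[ |\Bad_{m,n,\ell}(y)|\lesssim2^{-\ell}\sum_{l=m}^n\frac{2^l\nu(B_l(y))}{2^m\nu(Q_m(y))}\le N^{19}\,2^{\drop_f[m,n]-\ell}. \]
Take the chain of Lemma \ref{lemchain}, and put
\[ \ell_j=\big\lceil\drop_f[n_{j-1},n_j]+(A+21)\log_2N\big\rceil. \]
For large $N$, the $k\le N$ bad sets have total length at most $N^{-A}$, and $\sum_j\ell_j\le DN+O(\log^2N)\le(D+\e)N$.
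\end{proof}

The next estimate controls all small sets at once.

\begin{proposition}\label{propbad}
Let $U_N(y):=\max\{\|u^y_{N,\Theta}\|_{L^1(\R)}:\Theta\text{ small}\}$. Then
\[ \int U_N\,d\nu\lesssim N^{-2}. \]
\end{proposition}

\begin{proof}
\textbf{Step 1: one interval.} Define the Schwartz function $\Phi(t)=-i\int e^{i\lambda t}\psi(\lambda)\lambda^{-1/2}d\lambda$. For $I\in\cI_{\lfloor N/2\rfloor}$ we have $u^y_{N,I}(t)=\int H(x-y,t)\,d\mu(x)$, where
\[ H(z,t)=R^{3/2}\int_I\chi(\theta)\,\Phi'\big(R(t-z\cdot e_\theta)\big)\,d\theta. \]
Let $|z|\le2$ and $d=\inf_{\theta\in I}|z\cdot e_\theta^\perp|$. The triangle inequality gives $\|H(z,\cdot)\|_1\lesssim R^{1/2}|I|\lesssim1$. If $d\ge R^{-1/2}$, put $\zeta(\theta)=\chi(\theta)/(z\cdot e_\theta^\perp)$ and write
\[ H(z,t)=-R^{1/2}\int_I\zeta(\theta)\,\partial_\theta\big[\Phi\big(R(t-z\cdot e_\theta)\big)\big]\,d\theta. \]
Integrating by parts, with the boundary terms included, we get
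\[ \|H(z,\cdot)\|_1\lesssim R^{-1/2}\Big(\sup_I|\zeta|+\int_I|\zeta'|\Big)\lesssim R^{-1/2}(d^{-1}+|I|d^{-2})\lesssim R^{-1/2}d^{-1}. \]
On $I$ we have $|z\cdot e_\theta^\perp|\le d+2|I|$. So in both cases
\[ \|H(z,\cdot)\|_1\lesssim\int_I\kappa(z\cdot e_\theta^\perp)\,d\theta,\qquad\kappa(v):=\frac{1_{[-2,2]}(v)}{R^{-1/2}+|v|}. \]
Let $\mu_\theta,\nu_\theta$ be the images of $\mu,\nu$ under $x\mapsto x\cdot e_\theta^\perp$, and put $F_\theta=\kappa*\mu_\theta$. Summing over $I\subset\Theta$, we obtain for small $\Theta$
\begin{equation}\label{L1}
\|u^y_{N,\Theta}\|_1\lesssim\int_\Theta F_\theta(y\cdot e_\theta^\perp)\,d\theta.
\end{equation}

\textbf{Step 2: averaging over pins.} Since $\|\kappa\|_1\lesssim N$, we have $|\wh{F_\theta}(\lambda)|\lesssim N|\wh\mu(\lambda e_\theta^\perp)|$. Put $M=N^{6/(s-1)}$. Let $F_\theta^{\rm lo}$ be the part of $F_\theta$ with frequencies $|\lambda|\le M$, and let $F_\theta^{\rm hi}=F_\theta-F_\theta^{\rm lo}$. Then $|F^{\rm lo}_\theta|\lesssim NM$, so $F^{\rm lo}_\theta$ contributes $\lesssim NM\cdot N^{-A}=N^{-2}$ to \eqref{L1}. By Plancherel's theorem and \eqref{energy}, $\nu_\theta\in L^2$ for almost every $\theta$, and
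\[ \int_0^1\|\nu_\theta\|_2^2\,d\theta\lesssim1,\qquad\int_0^1\|F_\theta^{\rm hi}\|_2^2\,d\theta\lesssim N^2M^{1-s}=N^{-4}. \]
Therefore
\begin{align*}
\int U_N\,d\nu&\lesssim N^{-2}+\int_0^1\!\!\int|F_\theta^{\rm hi}(y\cdot e_\theta^\perp)|\,d\nu(y)\,d\theta\\
&\le N^{-2}+\int_0^1\|F^{\rm hi}_\theta\|_2\|\nu_\theta\|_2\,d\theta\lesssim N^{-2}.\qedhere
\end{align*}
\end{proof}

\section{Ball inflation for the good part}\label{secgood}

\begin{lemma}[Large sieve]\label{lemsieve}
Let $K\ge1$ be an integer. Let $\sigma$ be a measure on $[-3,3]$ that gives mass at most $L/K$ to every interval of length $1/(2K)$. Then
\[ \int\Big|\sum_{l=0}^{K-1}c_le^{il\xi}\Big|^2d\sigma(\xi)\le10\pi L\sum_{l=0}^{K-1}|c_l|^2. \]
\end{lemma}

\begin{proof}
Call the polynomial $p$, and divide $[-3,3]$ into intervals $W$ of length $1/(2K)$. On each of them,
\[ \sup_W|p|^2\le4K\int_W|p|^2+K^{-1}\int_W|p'|^2. \]
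Multiply by $L/K$, sum over $W$, and apply Parseval's identity on $[-\pi,\pi]$.
\end{proof}

\begin{proposition}\label{propgood}
There is an absolute constant $C$ such that, for all $\Gamma\in\cC_N$, $\lambda\in[R/2,2R]$ and $h\in L^2[0,1]$,
\[ \int\big|\cE_\lambda(1_{G_\Gamma(y)}h)(y)\big|^2d\nu(y)\le2C^k\,2^{\ell_1+\dots+\ell_k}R^{-1}\|h\|_2^2. \]
\end{proposition}

\begin{proof}
Write $\cE=\cE_\lambda$ and
\[ S_j(h):=\int\sum_{I\in\cI_{N-n_j}}\big|\cE(1_{I\cap G_j(y)}h)(y)\big|^2d\nu(y). \]
Since $N-n_k=1$, the integral in the statement is at most $2S_k(h)$. So it suffices to prove by induction on $j$ that
\begin{equation}\label{induct}
S_j(h)\le C^j\,2^{\ell_1+\dots+\ell_j}R^{-1}\|h\|_2^2\qquad\text{for all }h.
\end{equation}
For $j=0$ this is Cauchy--Schwarz on intervals of length $R^{-1}$. Let $j\ge1$, and put
\[ m=n_{j-1},\qquad n=n_j,\qquad K=2^{n-m},\qquad\delta=2^{m-N}. \]

\textbf{Step 1: straightening the arcs.} Each $I\in\cI_{N-n}$, with left endpoint $\theta_I$, is the union of the intervals $J_l=[\theta_I+l\delta,\theta_I+(l+1)\delta)\in\cI_{N-m}$, $0\le l<K$. Define $\phi:[0,1)\to\R^2$ by
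\[ \phi(\theta)=\lambda2^{-m}\big(e_\theta-e_{\theta_I}-l\delta\,e_{\theta_I}^\perp\big)\qquad(\theta\in J_l\subset I). \]
Admissibility says exactly that $|I|^2\le\delta$. By Taylor's formula,
\[ |\phi|\le\lambda2^{-m}\big(\delta+\tfrac12|I|^2\big)\le3. \]

Fix $I$, a square $Q\in\cD_m$ with $\nu(Q)>0$, and a point $w\in Q$. The set $G_{j-1}(y)$ is the same for all $y\in Q$; put $g=1_{G_{j-1}(w)}h$. For $y\in Q$ let
\[ v=2^m(y-w)\in[-1,1]^2,\qquad\xi(y)=\lambda\delta\,(y-w)\cdot e_{\theta_I}^\perp\in[-3,3]. \]
For $\theta\in J_l$ we have the identity
\[ \lambda y\cdot e_\theta=\lambda w\cdot e_\theta+\lambda(y-w)\cdot e_{\theta_I}+l\,\xi(y)+v\cdot\phi(\theta). \]
Expand $e^{iv\cdot\phi}=\sum_\gamma(iv)^\gamma\phi^\gamma/\gamma!$ over multi-indices $\gamma\in\mathbb Z_{\ge0}^2$. Since $|v^\gamma|\le1$ and $\sum_\gamma1/\gamma!=e^2$, Cauchy--Schwarz gives
\begin{equation}\label{expand}
|\cE(1_Ig)(y)|^2\le e^2\sum_\gamma\frac1{\gamma!}\Big|\sum_{l=0}^{K-1}e^{il\xi(y)}\,\cE(1_{J_l}\phi^\gamma g)(w)\Big|^2.
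\end{equation}

\textbf{Step 2: the large sieve.} The interval $I$ is either contained in $\Bad_{m,n,\ell_j}(y)$ or disjoint from it. Let $Y$ be the set of $y\in Q$ for which it is disjoint. The contribution of $Q$ and $I$ to $S_j(h)$ is then $\int_Y|\cE(1_Ig)|^2d\nu$.

Suppose that $y,y'\in Y$ and $|\xi(y)-\xi(y')|\le1/(2K)$. Since $\lambda\delta\ge2^{m-1}$, we have $y\in T_{m,n}(y',\theta_I)$. This tube has mass at most $2^{\ell_j}\nu(Q)/K$, because $\theta_I\notin\Bad_{m,n,\ell_j}(y')$. Thus the image of $\nu|_Y$ under $\xi$ satisfies the hypothesis of Lemma \ref{lemsieve} with $L=2^{\ell_j}\nu(Q)$. By \eqref{expand},
\[ \int_Y|\cE(1_Ig)|^2d\nu\le10\pi e^2\,2^{\ell_j}\nu(Q)\sum_\gamma\frac1{\gamma!}\sum_{l=0}^{K-1}\big|\cE(1_{J_l}\phi^\gamma g)(w)\big|^2. \]

\textbf{Step 3: summing.} The left side does not depend on $w$. Average over $w\in Q$ with respect to $\nu|_Q/\nu(Q)$, and sum over $I$ and $Q$. Since $\phi$ does not depend on $Q$, this gives
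\[ S_j(h)\le10\pi e^2\,2^{\ell_j}\sum_\gamma\frac1{\gamma!}\,S_{j-1}(\phi^\gamma h). \]
Finally, $\|\phi^\gamma h\|_2^2\le9^{|\gamma|}\|h\|_2^2$ and $\sum_\gamma9^{|\gamma|}/\gamma!=e^{18}$. The induction hypothesis, applied to each $\phi^\gamma h$, yields \eqref{induct} with $C=10\pi e^{20}$.
\end{proof}

\section{Proof of Proposition \ref{propmain}}\label{secend}

Let $\Gamma\in\cC_N$. By Plancherel's theorem in $t$, Proposition \ref{propgood} and \eqref{energy},
\begin{align*}
\int\|u^y_{N,G_\Gamma(y)}\|_2^2\,d\nu(y)&\lesssim\int_{R/2}^{2R}\lambda\int\big|\cE_\lambda(1_{G_\Gamma(y)}h_\lambda)(y)\big|^2d\nu(y)\,d\lambda\\
&\lesssim C^kR^{D+\e}\int_{R/2}^{2R}\|h_\lambda\|_2^2\,d\lambda\lesssim C^kR^{D+\e+1-s}=C^kR^{-\e}.
\end{align*}
Put $V_N(y):=\max_{\Gamma\in\cC_N}\|u^y_{N,G_\Gamma(y)}\|_2$. Since $k=O(\log N)$ and $\#\cC_N\le N^{O(\log N)}$,
\[ \int V_N^2\,d\nu\lesssim N^{O(\log N)}2^{-\e N}\lesssim N^{-4}. \]
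Together with Proposition \ref{propbad}, this shows that $\sum_N(U_N(y)+V_N(y))<\infty$ for $\nu$-almost every $y$.

For almost every $y$ and all large $N$, take $\Gamma$ from Lemma \ref{lemsmall} and apply Lemma \ref{lemsplit} with $\Theta=[0,1)\setminus G_\Gamma(y)$. We obtain
\[ \|P_N\rho_y\|_{L^1(0,3)}\lesssim U_N(y)+V_N(y)+2^{-N/2}. \]
So $\sum_{N\ge2}P_N\rho_y$ converges in $L^1(0,3)$. The distribution $\rho_y-\sum_{N\ge2}P_N\rho_y$ has compactly supported Fourier transform, and hence is a smooth function. Therefore $\rho_y$ is absolutely continuous. It is a nonzero measure on $\Delta_y(\supp\mu)$, so this set has positive length. This proves Proposition \ref{propmain}, and with it Theorems \ref{thmmain} and \ref{thmGLW}. \qed

\end{document}
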